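# Sharp thresholds for noisy support recovery, attained in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yin, Pawar, Pedarsani and Ramchandran recover a quantized $K$-sparse vector in $\mathbb R^N$, with $K=N^\delta$, from $O(K\log N)$ noisy $\{-1,0,1\}$ measurements in time $O(K\log N)$. We keep this running time, reduce the number of measurements to $O(K)$, and determine the optimal constant. Put $r=2(1-\delta)/\delta$. The threshold is $rK$ for quantized amplitudes and $K/(1-e^{-1/r})$ for arbitrary real amplitudes bounded away from zero. The upper bounds use $\pm1$ matrices. The lower bounds hold for all matrices with entries in $[-1,1]$ and all decoders. As a corollary, we close the gap between efficient and information-theoretic recovery in sparse quantitative group testing.

## 1. Introduction

We observe
$$y=Ax+w,\qquad A\in[-1,1]^{M\times N},\qquad w\sim\mathcal N(0,\sigma^2I),$$
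and want the support of $x$. After rescaling, the two signal classes of [1] are:

- $\mathcal Z_B$: vectors in $\{-B,\dots,B\}^N$ with at most $K$ nonzero entries, where $B\ge1$ is a fixed integer.
- $\mathcal R$: real vectors with at most $K$ nonzero entries, each of magnitude at least $1$.

As in [1], $A$ is random and the guarantee must hold for each fixed $x$. The design is drawn in advance, and the decoder may consult its tables at unit cost. Arithmetic operations, including rounding, also have unit cost. Logarithms are natural unless marked.

### Previous results

**Sublinear-time decoding.** For constant $\sigma$ and $K=O(N^\delta)$, Li et al. [1] recover $x\in\mathcal Z_B$ with $O(K\log(N/K))$ measurements and time, and failure probability $O(1/K)$. For $x\in\mathcal R$ at sufficiently low noise, they recover most of the support with $O(K\log N\log\log N)$ measurements. Recovering all of it takes them $O(K\log^2N\log\log N)$ measurements. For the related $\ell_2/\ell_2$ problem, [2,3] use $O(K\log(N/K))$ measurements, with time $O(K\log^2(N/K))$ in [3].

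**Unrestricted decoding.** Wang, Wainwright and Ramchandran [4] give a lower bound of about
$$\max\{K,\ 2K\log(N/K)/\log(1+K/\sigma^2)\}$$
for $\mathcal R$ with i.i.d. designs. For constant $\sigma$ and $K=N^\delta$, exhaustive search with Gaussian designs attains this order [5]. To our knowledge, the optimal constant for $\mathcal R$ was not known.

**Binary signals.** In quantitative group testing, both $A$ and $x$ are binary. Without noise, the information-theoretic threshold is $2\frac{1-\delta}{\delta}K$ (see [6] and the history in [7]). The best polynomial-time result we know is due to Hahn-Klimroth, van der Hofstad, Müller and Riddlesden [7]. It uses $\frac{1+\sqrt\delta}{1-\sqrt\delta}$ times as many tests and time $\mathrm{poly}(N)$, and they pose the remaining gap as an open problem. With Gaussian noise, the recent paper [8] obtains the optimal order by exhaustive search, and $O(K\log N)$ tests with an efficient decoder.

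### New results

Let $K\to\infty$ with
$$K=N^{\delta+o(1)},\qquad \sigma^2=K^{\alpha+o(1)},\qquad 0<\delta<1,\quad 0\le\alpha<1. \tag{1}$$
Constant noise, as in [1], is the case $\alpha=0$. Define
$$\theta=\frac{1-\delta}{\delta},\qquad \lambda=\frac{1-\alpha}{2},\qquad r=\frac\theta\lambda,\qquad \mu=\frac1{1-e^{-1/r}}.$$

**Theorem 1.** Assume (1), and fix $\varepsilon,c>0$.

**(a)** There is a random $\pm1$ matrix with at most $(r+\varepsilon)K$ rows, and an $O(K\log N)$-time decoder, that recovers each $x\in\mathcal Z_B$ exactly with probability $1-O(K^{-c})$.

**(b)** There are a constant $\gamma>0$, a random $\pm1$ matrix with at most $(\mu+\varepsilon)K$ rows, and an $O(K\log N)$-time decoder such that, for each $x\in\mathcal R$, with probability $1-O(K^{-c})$,
$$\operatorname{supp}\hat x=\operatorname{supp}x\qquad\text{and}\qquad\|\hat x-x\|_\infty\le K^{-\gamma}. \tag{2}$$

**(c)** Both constants are optimal. Suppose a random matrix with entries in $[-1,1]$ and an arbitrary decoder recover the support with failure probability $o(1)$, uniformly over the class. Then $M\ge(r-o(1))K$ for $\mathcal Z_B$, and $M\ge(\mu-o(1))K$ for $\mathcal R$.

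The lower bound for $\mathcal Z_B$ is the standard capacity bound. Parts (a) and (b) and the lower bound for $\mathcal R$ are new. For $K=\sqrt N$ and constant noise, the thresholds are $2K$ and about $2.54K$. Note that (2) gives $\|\hat x-x\|_1\le K^{-\gamma}\|x\|_1$, with no upper bound on the amplitudes.

**Theorem 2 (all sparsities).** Let $K\to\infty$, let $N\ge K$ be arbitrary, and let $\sigma^2\le K^{\alpha+o(1)}$. Fix $c>0$ and $0<\gamma<\lambda$. A random $\pm1$ matrix with $O(K\log N/\log K)$ rows and an $O(K\log N)$-time decoder achieve (2) for each $x\in\mathcal R$ with probability $1-O(K^{-c})$.

**Corollary 3.** The upper bounds also hold with $\{0,1\}$ matrices, and with any smaller noise level. In particular, non-adaptive quantitative group testing with $K=N^{\delta+o(1)}$ can be solved with $(2\frac{1-\delta}\delta+\varepsilon)K$ tests in time $O(K\log N)$. This holds without noise and with Gaussian noise of constant variance.

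Our matrices are dense, whereas those of [1] are sparse. Section 7 shows that matrices as sparse as those of [1] need $\Omega(K\log N)$ rows. The order-optimality asserted in [1] therefore holds for such matrices, but not for general $\{-1,0,1\}$ matrices. Our results are asymptotic, and the running-time constants in Theorem 1 grow rapidly as $\varepsilon\to0$.

### Method

The main tool, in Section 2, simulates a sparse matrix with high-precision entries by a $\pm1$ matrix. It uses only $1+o(1)$ times as many rows, and it reduces the noise by a factor $K^{1/2-o(1)}$. We then hash the signal into bins of large constant load, decode most bins at the optimal rate, and recover the remaining entries cheaply.

For real amplitudes, the columns receive different power levels. An entry occupies several dimensions while its location is being decoded, and one dimension afterwards. Balancing these two costs gives the constant $\mu$.

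## 2. Simulating high-precision measurements

In Sections 2–6 we use only a known bound $\bar\sigma\ge\max(\sigma,1)$ with $\bar\sigma^2=K^{\alpha+o(1)}$. We take $K$ sufficiently large. A probability is *negligible* if it is $O(K^{-C})$ for every $C$.

Choose $m=2^n$ in $[K/\log^3K,\,2K/\log^3K)$, and set
$$d=\lceil n^{2/3}\rceil,\qquad b=\lfloor n/2-d-2d\log_2(n+1)\rfloor-1,$$
$$q=2^b=K^{1/2-o(1)},\qquad \nu=\frac{\bar\sigma\log K}{\sqrt m}=K^{-\lambda+o(1)}.$$
Let $\mathbb G=\{j/q:j\in\mathbb Z,\ |j|\le q\}$. Writing $|a|$ for Hamming weight, let
$$\mathcal A=\{a\in\mathbb F_2^n:\ n/2-d\le|a|\le n/2+d\}.$$
Chebyshev's inequality gives $|\mathcal A|=(1-o(1))m$. For $f:\mathbb F_2^n\to\mathbb R$, put $\hat f(a)=m^{-1}\sum_uf(u)(-1)^{a\cdot u}$.

**Lemma 4.** For every $a\in\mathcal A$ and $z\in\mathbb G$, there is $f:\mathbb F_2^n\to\{\pm1\}$ with $\hat f(a)=z$ and $\hat f(a')=0$ for all $a'\in\mathcal A\setminus\{a\}$.

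*Proof.* There is a linear code $\mathcal C$ of dimension $b+1$ and minimum distance greater than $2d$ whose words are supported inside $\operatorname{supp}a$. To see this, choose basis vectors greedily. While the dimension is at most $b$, the number of vectors within distance $2d$ of the current span is at most $2^b(n+1)^{2d}<2^{|a|}$. So another basis vector can be added.

Let $e_0,\dots,e_b$ be the basis. Choose $\varphi:\mathbb F_2^{b+1}\to\{\pm1\}$ equal to $+1$ at exactly $q(1+z)$ of its $2q$ points. Its mean is $z$. Define
$$f(u)=(-1)^{a\cdot u}\,\varphi(e_0\cdot u,\dots,e_b\cdot u).$$
Expanding $\varphi$ in characters shows that $\hat f$ is supported on $a+\mathcal C$ and that $\hat f(a)=z$. A nonzero $e\in\mathcal C$ is supported inside $\operatorname{supp}a$, so
$$|a+e|=|a|-|e|<n/2-d.$$
Hence $a+e\notin\mathcal A$. ∎

Functions depending only on the variables in $a$ underlie classical coin-weighing matrices; see Lindström [9] and Bshouty's Fourier formulation [10]. Those constructions give triangular systems. Here the code $\mathcal C$ removes all interference within $\mathcal A$, which lets us handle noise and real amplitudes.

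A *table* consists of a partition of $[N]$ into $R$ bins, with $P$ rows for each bin. Each row has entries in $\mathbb G$ and is supported on its bin. A *reading* of a row is its inner product with $x$, plus noise.

**Lemma 5.** A table with $R=\Omega(K/\log^2K)$ bins can be simulated by $(1+o(1))RP$ rows with entries $\pm1$. All its readings are obtained in time $O(RP\log K)$, with independent $\mathcal N(0,\sigma^2/m)$ noise.

*Proof.* Fix $j\le P$ and take the $j$th row of every bin. These $R$ rows have disjoint supports. Split them into $\lceil R/|\mathcal A|\rceil$ blocks, and label the rows of each block by distinct elements of $\mathcal A$.

Within a block, each column has at most one nonzero entry. If that entry is $z$, in row $a$, replace the column by the $m$ values of the function from Lemma 4. For a zero column, use $z=0$ and any $a$.

By linearity, the Fourier coefficient at $a\in\mathcal A$ of the $m$ measurements is the reading of row $a$. Orthogonality of the characters gives the stated noise. The fast Walsh–Hadamard transform takes time $O(m\log m)$ per block. Finally, $m\lceil R/|\mathcal A|\rceil=(1+o(1))R$, since $m=o(R)$. ∎

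From now on we work with tables. The noise in any one reading exceeds $\nu$ in magnitude with negligible probability.

Corollary 3 follows from the theorems and this construction. Replacing every entry $s$ by $(s+1)/2$ and doubling the measurements adds a constant vector to each block and doubles $\sigma$. The constant vector has no effect, because $0\notin\mathcal A$.

## 3. Verification and cleanup

This section uses the hashing and guess-and-check method of [1], with geometrically shrinking rounds as in [2].

Give a bin $V$ *test rows* $\xi_1,\dots,\xi_V$, whose entries on the bin are independent and uniform in $\mathbb G$. Let $u$ be the restriction of $x$ to the bin. A candidate $\hat u$ *passes at tolerance* $\tau$ if, for every $j$, the $j$th test reading is within $\tau$ of $\langle\xi_j,\hat u\rangle$. Two facts will be used.

**(T1)** If the test noises are at most $\nu$ in magnitude and $\|u-\hat u\|_1+\nu\le\tau$, then $\hat u$ passes.

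**(T2)** If $\hat u$ is chosen independently of the test rows and their noise, and $\|u-\hat u\|_\infty\ge\Delta$, then it passes with probability at most $(\tau/\Delta+1/q)^V$.

The first is the triangle inequality. For the second, take a coordinate where the error is at least $\Delta$, and condition on everything except the test entries at that coordinate. Each of them must lie in an interval of length at most $2\tau/\Delta$. Such an interval contains at most $2q\tau/\Delta+1$ of the $2q+1$ grid points.

Call $x'$ a *$(k,\eta)$-approximation* of $x\in\mathcal R$ if:

- $\operatorname{supp}x'\subseteq\operatorname{supp}x$;
- at most $k$ indices of $\operatorname{supp}x$ are *missing* from $\operatorname{supp}x'$;
- $|x_i'-x_i|\le\eta$ for all $i\in\operatorname{supp}x'$.

**Proposition 6.** Fix $0<\gamma<\lambda$, $c>0$ and $0<\kappa\le1$. For any $N\ge K$, there is a random $\pm1$ design with at most $C\kappa K\log N/\log K$ rows and the following property, where $C$ depends only on $\gamma$ and $c$. Given a $(\kappa K,K^{-\gamma})$-approximation independent of this design and its noise, we can compute a $(0,K^{-\gamma+o(1)})$-approximation in time $O(K\log N)$, with probability $1-O(K^{-c})$.

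*Proof.* We use Spielman's theorem [11]: there are binary codes of constant rate that can be decoded from a fixed positive fraction of errors in linear time. Encode each index $i\in[N]$ by such a code, of length $O(\log N)$. Split the codeword into $O(\log N/\log K)$ digits in base $Q$, where $Q=\Theta(K^{\gamma/2})$ is a power of two. Note that $Q$ divides $q$.

**The tables.** All tables are independent, and each assigns coordinates to bins independently and uniformly. A bin has:

- a *sum row*, with all entries $1$;
- one row per digit position, whose entry at $i$ is that digit of the codeword of $i$, divided by $Q$;
- $V=\lceil2(c+1)/\gamma\rceil$ test rows.

Let $J=\lfloor2\log_2\log K\rfloor$ and $k_j=\lceil\kappa K/2^j\rceil$. Round $j$, for $0\le j<J$, uses one table with $16k_j$ bins. Round $J$ uses $\lceil(c+1)\log_{16}K\rceil$ tables with $16k_J$ bins each.

Every table has $\Omega(K/\log^2K)$ bins, and there are at most $32\kappa K+o(K)$ bins in all. Lemma 5 gives the row count.

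Outside an event of negligible probability, every bin has the following properties.

1. It contains at most $\Lambda=\log^3K$ support indices.
2. Its sum and test readings have noise at most $\nu$.
3. The fraction of its digit readings with noise above $\nu$ is small enough for the code to correct.

The first follows from the Chernoff bound and the second from the Gaussian tail bound. The third follows from Markov's inequality, since the expected fraction is negligible.

**One round.** Suppose $x'$ is a $(k_j,\eta)$-approximation with $\nu\le\eta\le K^{-\gamma+o(1)}$. Put $\eta'=(\Lambda+1)\eta$. Subtract the contribution of $x'$ from the tables of the round.

In each bin, let $z$ be the residual sum reading, and skip the bin if $|z|<1/2$. Otherwise divide the residual digit readings by $z$, round to multiples of $1/Q$, and decode an index $i$. If $i$ belongs to the bin and not to $\operatorname{supp}x'$, test at tolerance $2\eta'$ the candidate obtained by setting $x_i'=z$ in this bin. At the end of the round, add all accepted pairs $(i,z)$ to $x'$, keeping one value per index.

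Suppose the bin contains exactly one missing index $i$. Then $|z-x_i|\le\eta'$. Every digit reading with noise at most $\nu$ gives a ratio with error at most $2\eta'/|z|\le4\eta'=o(1/Q)$. So $i$ is decoded, and the candidate passes by (T1).

Now suppose a tested index $i$ is not the unique missing index of its bin. Then either $x_i=0$ or another index is missing, so the candidate has $\ell_\infty$ error at least $1/2$. By (T2), it passes with probability at most $(4\eta'+1/q)^V\le K^{-c-1}$.

Thus, with total failure probability $O(K^{-c})$, each round adds exactly the missing indices that are isolated from the other missing indices in some table. Their values have error at most $\eta'$.

**Progress.** In round $j<J$, the expected number of non-isolated missing indices is at most $k_j/16$. Moving one index changes this number by at most $2$. By McDiarmid's inequality, it exceeds $k_j/2$ with probability $e^{-\Omega(k_j)}$, which is negligible.

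In round $J$, a missing index is non-isolated in each table with probability at most $1/16$, independently. It therefore survives with probability at most $K^{-c-1}$.

The final error is at most $(\Lambda+1)^{J+1}K^{-\gamma}=K^{-\gamma+o(1)}$.

**Time.** There are $O(\log K)$ tables, and subtracting $x'$ from one costs $O(K\log N/\log K)$. Each of the $O(K)$ bins takes time $O(\log N)$ to decode. The transforms take total time $O(K\log N)$. ∎

**Proof of Theorem 2.** Apply Proposition 6 with $\kappa=1$, $x'=0$, and an exponent strictly between $\gamma$ and $\lambda$. ∎

## 4. Reduction to constant sparsity

Assume now that $K=N^{\delta+o(1)}$. For a constant $t$, put $n_0=\lceil2tN/K\rceil=K^{\theta+o(1)}$.

A *local scheme* with constant parameters $(t,P,\gamma)$ consists, for all large $K$, of a random matrix $\Phi\in\mathbb G^{P\times n_0}$ and an $O(1)$-time algorithm. The algorithm maps any vector in $\mathbb R^P$ to a list of $O(1)$ vectors, each $t$-sparse. We require the following for every $t$-sparse $u$ with amplitudes allowed by the signal class:

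> With probability at least $1-2/t$ over $\Phi$, for every $e$ with $\|e\|_\infty\le\nu$, the list computed from $\Phi u+e$ contains a vector $\hat u$ with $\|\hat u-u\|_1\le K^{-\gamma}$.

The implied constants may depend on $t$.

**Proposition 7.** Fix $\rho>0$ and $0<\gamma<\lambda$. Suppose local schemes with exponent $\gamma$ and $P\le\rho t$ exist for all sufficiently large $t$. Then, for all $\varepsilon,c>0$, at most $(\rho+\varepsilon)K$ rows with entries $\pm1$ suffice to compute a $(0,K^{-\gamma/3})$-approximation in time $O(K\log N)$, with probability $1-O(K^{-c})$.

*Proof.* Fix $\varepsilon'\in(0,1)$. Assign coordinates independently and uniformly to $R=\lceil(1+\varepsilon')K/t\rceil$ bins. Except with negligible probability, every bin has at most $n_0$ coordinates. Number them within their bin, and give each bin an independent local scheme. Add $V=\lceil2(c+1)/\gamma\rceil$ test rows per bin. Except with negligible probability, all readings have noise at most $\nu$.

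In each bin, select the first candidate that passes at tolerance $2K^{-\gamma}$, if there is one. There are $O(K)$ candidates in all. By (T2), with probability $1-O(K^{-c})$, every selected candidate has $\ell_\infty$ error below $K^{-\gamma/2}$. Deleting its entries of magnitude below $1/2$ then gives the exact support in that bin. By (T1), a candidate is selected whenever the local scheme succeeds.

We next count the missing indices. A given support index shares its bin with at least $t$ others with probability at most $e^{-\varepsilon'^2t/6}$, by the Chernoff bound. Moving one index changes the number of support indices in such overloaded bins by at most $t+1$. By McDiarmid's inequality, this number is at most $(e^{-\varepsilon'^2t/6}+o(1))K$, except with negligible probability.

Given the partition, the other bins fail independently, each with probability at most $2/t$. By Hoeffding's inequality, the failed ones contain at most $(2/t+o(1))K$ support indices, except with negligible probability.

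For large $t$ we thus have a $(3K/t,K^{-\gamma/2})$-approximation. Apply Proposition 6 with $\kappa=3/t$ and exponent $\gamma/2$. The total number of rows is at most
$$(1+o(1))\left[(1+\varepsilon')\Big(\rho+\frac Vt\Big)+\frac{3C}{t\delta}\right]K.$$
Neither $V$ nor $C$ depends on $t$. Choose $\varepsilon'$ small and then $t$ large. The first stage takes time $O(K\log K)$, including its transforms. ∎

Both local schemes below assign each $i\in[n_0]$ an independent uniform *cell* $\pi(i)\in[t^3]$. With probability at least $1-1/(2t)$, the support indices of $u$ lie in distinct cells.

## 5. Quantized amplitudes: proof of Theorem 1(a)

Choose a prime $p\in(n_0,2n_0]$. Consider the integer linear forms
$$a_\pi=\sum_{i:\pi(i)=\pi}u_i\quad(\pi\in[t^3]),\qquad s_j=\sum_iu_i\,\big(i\,\pi(i)^j\bmod p\big)\quad(0\le j<t).$$

These forms determine $u$ when the support lies in distinct cells. The nonzero $a_\pi$ give the occupied cells and the amplitudes. If $i_\pi$ is the support index in cell $\pi$, then
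$$s_j\equiv\sum_{\pi\text{ occupied}}(a_\pi i_\pi)\,\pi^j\pmod p.$$
Since $p>\max(t^3,B)$, this Vandermonde system determines each $a_\pi i_\pi$ modulo $p$, and hence each $i_\pi$. Solving it takes $O(1)$ operations, using precomputed inverses of bounded integers modulo $p$.

We have $|a_\pi|\le tB$ and $|s_j|\le tBp$. Pack all these forms into one integer as balanced mixed-radix digits, with radices $2tB+1$ and $2tBp+1$ respectively. The packed integer determines all the forms. It equals $\sum_iu_iW_i$ for known integers
$$0\le W_i=O(p^t)=K^{\theta t+o(1)}.$$

Let $Q$ be the largest power of two not exceeding $\min(q,1/(3\nu))$, so that $Q=K^{\lambda+o(1)}$. Let $P=\lfloor rt\rfloor+1$. Since $\lambda P>\theta t$, we can write $W_i=\sum_{j=0}^{P-1}W_{ji}Q^j$ with digits $0\le W_{ji}<Q$. Set $\Phi_{ji}=W_{ji}/Q\in\mathbb G$.

Multiplying the $j$th reading by $Q$ and rounding gives $\sum_iu_iW_{ji}$ exactly, because $Q\nu\le1/3$. We recover the packed integer, and then $u$, in time $O(1)$. If any step is inconsistent, we return the empty list.

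This is a local scheme with $P\le rt+1$ for any $\gamma\in(0,\lambda)$. Apply Proposition 7 and round the output to integers. ∎

## 6. Real amplitudes: proof of Theorem 1(b)

Unequal powers with successive decoding are familiar from superposition coding; see, for example, [12]. Here a decoded entry cannot simply be subtracted, because its amplitude is not known exactly. We keep its direction as one column of a least-squares problem.

### Parameters

Fix a large integer $H$, and put
$$D=\lfloor rH\rfloor+2,\qquad \mu_H=\frac1{1-(1-1/D)^H},\qquad p_h=\frac{\mu_H}D\Big(1-\frac1D\Big)^h\quad(0\le h<H).$$
Then $\mu_H\ge1$, and $\mu_H\to\mu$ as $H\to\infty$. Summing geometric series gives $\sum_hp_h=1$ and
$$\sum_{h'<h}p_{h'}+Dp_h=\mu_H\qquad(0\le h<H). \tag{3}$$

Let $\omega=\lambda/H$. Since $(D-1)\omega>\theta$, we can fix $\gamma\in(0,\omega/3)$ with $(D-1)(\omega-2\gamma)>\theta$. This $\gamma$ does not depend on $t$. Choose powers of two $Q=\Theta(K^{\omega-2\gamma})$ and $S=\Theta(K^{\omega-\gamma})$. Since $S^H=\Theta(K^{\lambda-H\gamma})$, for large $K$ we have
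$$Q^{D-1}\ge n_0,\quad Q=o(S),\quad S^{-1}=o(K^{-\gamma}),\quad \nu\le S^{-H},\quad S^H=o(q). \tag{4}$$
Finally, put $P=\lceil\mu_Ht+t^{2/3}\rceil+D$, and let $Z\ge t(t+1)P$ be a constant power of two.

### The matrix

Represent $i\in[n_0]$ by
$$v_i=(1,d_1/Q,\dots,d_{D-1}/Q)^T,$$
where $d_1,\dots,d_{D-1}$ are the base-$Q$ digits of $i-1$. Give each $i$ an independent *level* $h(i)$ with distribution $(p_h)$. Give each cell $\pi$ a $P\times D$ matrix $G_\pi$. All entries of these matrices are independent and uniform in $\{1,\dots,Z\}/Z^2$.

The $i$th column of $\Phi$ is
$$S^{-h(i)}G_{\pi(i)}v_i.$$
We have $\|G_\pi v_i\|_\infty\le D/Z\le1$. All denominators divide $S^{H-1}QZ^2$, which is a power of two smaller than $q$. So the entries of $\Phi$ lie in $\mathbb G$.

Fix $u$, and order its support $i_1,\dots,i_k$, where $k\le t$, so that the numbers $z_j=u_{i_j}S^{-h(i_j)}$ have nonincreasing magnitudes. Write $\pi_j=\pi(i_j)$. The readings are
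$$Y=\sum_{j=1}^kz_jG_{\pi_j}v_{i_j}+e.$$
Since $|u_{i_j}|\ge1$, (4) gives
$$\|e\|_\infty\le\nu\le|z_j|/S\qquad\text{for every }j. \tag{5}$$

For $j\le k$, let $j^+$ be the largest $l$ with $|z_l|>|z_j|/S$. Define
$$F_j=\big[\,G_{\pi_1}v_{i_1},\dots,G_{\pi_{j-1}}v_{i_{j-1}}\ \big|\ G_{\pi_j},\dots,G_{\pi_{j^+}}\big].$$
Also put $F_{k+1}=[G_{\pi_1}v_{i_1},\dots,G_{\pi_k}v_{i_k}]$.

**Claim 1.** For large $t$, with probability at least $1-1/(2t)$, every $F_j$ has at most $P$ columns.

*Proof.* The matrix $F_{k+1}$ has $k\le t\le P$ columns. For the others, fix a support index $i$, condition on its level, and let $\tau=|u_i|S^{-h(i)}$. For every other support index $l$, define
$$X_l=\begin{cases}1&\text{if }|u_l|S^{-h(l)}>\tau,\\ D&\text{if }\tau/S<|u_l|S^{-h(l)}\le\tau,\\0&\text{otherwise.}\end{cases}$$
If $i=i_j$, then $F_j$ has at most $D+\sum_lX_l$ columns.

There is exactly one integer $h$ with $|u_l|S^{-h}\in(\tau/S,\tau]$. If $h<0$, then $X_l=0$. If $h\ge H$, then $X_l=1$. Otherwise $\mathbb EX_l=\mu_H$ by (3). So $\mathbb EX_l\le\mu_H$, whatever the amplitudes are.

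The $X_l$ are independent and lie in $[0,D]$. Hoeffding's inequality and a union bound over $i$ bound the failure probability by $t\exp(-2t^{1/3}/D^2)$. This is at most $1/(2t)$ for large $t$. ∎

**Claim 2.** Condition on cells and levels for which the support cells are distinct and the conclusion of Claim 1 holds. With probability at least $1-1/t$, every column of every $F_j$ is at distance at least $\zeta=(2Z^2\sqrt P)^{-1}$ from the span of the other columns of $F_j$.

*Proof.* The columns of $F_j$ are independent, because the cells are distinct. Fix one column and condition on the others. There are at most $P-1$ of them, so some unit vector $\psi$ is orthogonal to all of them. Some coordinate of $\psi$ has magnitude at least $P^{-1/2}$.

In that coordinate, our column contains an entry of some $G_\pi$ with coefficient $1$, since every $v_i$ starts with $1$. Condition on all other entries. As this entry ranges over its $Z$ values, the inner product of the column with $\psi$ moves in steps of size at least $2\zeta$. So at most one value gives an inner product of magnitude below $\zeta$.

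A union bound gives failure probability at most $(t+1)P/Z\le1/t$. ∎

With probability at least $1-2/t$, the cells are distinct and both conclusions hold. Assume this. The norm of each row of the pseudoinverse of $F_j$ is the reciprocal of the corresponding distance in Claim 2. So least squares against $F_j$ amplifies errors by only a constant factor.

### Decoding

Suppose first that we know $k$ and all the $\pi_j$ and $j^+$. We recover $i_1,\dots,i_k$ in order.

Knowing $i_1,\dots,i_{j-1}$, we can form $F_j$. The first $j^+$ terms of $Y$ lie in its column space, and their coefficient vector on the block $G_{\pi_j}$ is $z_jv_{i_j}$. By (5), the remaining terms and the noise have total $\ell_\infty$ norm at most $(t+1)|z_j|/S$.

Least squares therefore returns $z_jv_{i_j}$ with error $O(|z_j|/S)$. Dividing by the first coordinate gives $v_{i_j}$ with error $O(1/S)=o(1/Q)$. Rounding identifies $i_j$.

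Once all indices are known, least squares against $F_{k+1}$ gives every $z_j$ with error $O(\nu)$. Multiplying by $S^{h(i_j)}$ gives $u_{i_j}$ with error $O(\nu S^{H-1})=O(1/S)$. By (4), the total $\ell_1$ error is at most $K^{-\gamma}$.

There are at most $(t+1)t^{4t}=O(1)$ possibilities for $k$, the $\pi_j$ and the $j^+$. We try them all, discarding a trial if one of its steps is undefined or gives an invalid index. This yields the required list in time $O(1)$.

We have local schemes with a fixed $\gamma$ and with $P/t\to\mu_H$ as $t\to\infty$. Choose $H$ with $\mu_H<\mu+\varepsilon/2$, and apply Proposition 7 with $\rho=\mu+\varepsilon/2$ and slack $\varepsilon/2$. ∎

## 7. Lower bounds: proof of Theorem 1(c)

Take $K$ disjoint blocks of $\lfloor N/K\rfloor$ coordinates. Choose $J_k$ uniformly from block $k$, independently, and put $J=(J_1,\dots,J_K)$. Its entropy is $\mathsf H(J)=KL$, where
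$$L=\log\lfloor N/K\rfloor=(\theta+o(1))\log K.$$
For each signal distribution below, averaging lets us fix $A$ and the decoder's randomness while keeping error probability $o(1)$. Write $a_i$ for the $i$th column of $A$.

### Quantized amplitudes

Put independent uniform signs at $J_1,\dots,J_K$. Then $\mathbb E\|Ax\|_2^2\le KM$. Fano's inequality and the Gaussian capacity bound give
$$(1-o(1))KL\le I(J;y)\le\frac M2\log\Big(1+\frac K{\sigma^2}\Big)=(\lambda+o(1))M\log K.$$
Hence $M\ge(r-o(1))K$.

If every column has only $O(\log N)$ nonzero entries and $\sigma$ is constant, the capacity bound becomes $\frac M2\log(1+O(K\log N)/M)$. This forces $M=\Omega(K\log N)$, as stated in the introduction.

### Real amplitudes

Let $g_1,\dots,g_K$ be independent $\mathcal N(0,L^2)$ variables. Put $X=\sum_kg_ka_{J_k}$ and $Y=X+w$.

**Step 1: recovery forces $I(J;Y)\ge(1-o(1))KL$.** Let $T=\{k:|g_k|<1\}$, so that $\mathbb E|T|\le K/L$. The signal with amplitude $g_k+2\cdot\mathbf 1_{k\in T}$ at $J_k$ belongs to $\mathcal R$. This is the distribution for which we fix $A$.

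Its measurement vector is $Y+2\sum_{k\in T}a_{J_k}$, which can be computed from $(Y,T,J_T)$. By Fano's inequality,
$$\mathsf H(J\mid Y)\le\mathsf H(T,J_T)+\mathsf H(J\mid Y,T,J_T)\le K\log2+L\,\mathbb E|T|+o(KL)=o(KL).$$

To bound $I(J;Y)$ from above, we vary the noise level, in the spirit of [13]. Let $W\sim\mathcal N(0,I_M)$ be independent of $(J,g)$, and define
$$\rho_s=KL^2e^{-2s},\qquad Y_s=X+\sqrt{\rho_s}\,W,\qquad f(s)=I(J;Y_s).$$
The true noise level is reached at
$$U=\tfrac12\log(KL^2/\sigma^2)=(\lambda+o(1))\log K,$$
so $U/L\to1/r$. Each coordinate of $X$ has second moment at most $KL^2$. The capacity bound therefore gives $f(0)\le\frac M2\log2\le M$.

Given $J$, the vector $Y_s$ is a centered Gaussian with covariance
$$\Sigma=\rho_sI+L^2\sum_ka_{J_k}a_{J_k}^T.$$
Let $\Sigma_{-k}$ be this matrix with the $k$th summand removed, and put
$$\ell_k=L^2a_{J_k}^T\Sigma_{-k}^{-1}a_{J_k},\qquad d(s)=\sum_k\mathbb E\frac{\ell_k}{1+\ell_k}.$$
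Informally, $d(s)$ counts the dimensions occupied by unknown amplitudes at noise level $\rho_s$.

**Step 2: $f'(s)\le M-d(s)$.** The Sherman–Morrison formula gives $L^2a_{J_k}^T\Sigma^{-1}a_{J_k}=\ell_k/(1+\ell_k)$. Taking the trace of $\Sigma^{-1}\Sigma$, we get
$$\mathbb E\operatorname{tr}(\rho_s\Sigma^{-1})=M-d(s).$$

Write $f(s)=\mathsf h(Y_s)-\mathsf h(Y_s\mid J)$ in terms of differential entropy. Both terms are smooth in $s$, since $Y_s$ is a finite mixture of nondegenerate Gaussians. The first term is nonincreasing in $s$, because adding independent noise cannot decrease entropy. For the second,
$$\frac d{ds}\mathsf h(Y_s\mid J)=\frac12\frac d{ds}\mathbb E\log\det\Sigma=-\mathbb E\operatorname{tr}(\rho_s\Sigma^{-1})=-(M-d(s)).$$
This proves Step 2.

**Step 3: $f(s)\le L\,d(s)+3K\sqrt L$.** Since the $J_k$ are independent,
$$f(s)\le\sum_kI(J_k;Y_s\mid J_{-k}).$$
Fix $k$ and condition on a value of $J_{-k}$. Then $E=\mathbf 1\{\ell_k>\sqrt L\}$ is a function of $J_k$.

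Given $E=1$, the mutual information between $J_k$ and $Y_s$ is at most $L$. Given $E=0$, it is at most the average divergence from the fixed distribution $\mathcal N(0,\Sigma_{-k})$. On that event,
$$D_{\rm KL}\big(\mathcal N(0,\Sigma)\,\big\|\,\mathcal N(0,\Sigma_{-k})\big)=\tfrac12\big(\ell_k-\log(1+\ell_k)\big)\le\tfrac12\sqrt L.$$
Revealing $E$ costs at most $\log2$. Averaging over $J_{-k}$ gives
$$I(J_k;Y_s\mid J_{-k})\le\log2+L\Pr(E=1)+\tfrac12\sqrt L.$$
Pointwise, $E\le\ell_k/(1+\ell_k)+L^{-1/2}$. Substituting this and summing over $k$ proves Step 3.

**Step 4: integration.** Put $M'=M+3K/\sqrt L$. Steps 2 and 3 give
$$f'(s)\le M'-f(s)/L.$$
Multiply by $e^{s/L}$ and integrate over $[0,U]$ to obtain
$$f(U)\le M+M'L\,(1-e^{-U/L}).$$
By Step 1, $f(U)\ge(1-o(1))KL$. Dividing by $L$ and using $U/L\to1/r$, we get
$$(1-o(1))K\le M\,(1-e^{-1/r}+o(1)).$$
Hence $M\ge(\mu-o(1))K$. ∎
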